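\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Real Du Val surfaces]{Real Du Val surfaces and 3-folds fibred by
rational curves: a short proof of the Catanese--Mangolte estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Catanese and Mangolte answered three questions of Koll\'ar by bounding the
multiple Seifert fibres and the lens space summands in the real part, assumed
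orientable, of a 3-fold fibred by rational curves over a geometrically rational
surface. Their proof rests on a case by case study of real singular Del Pezzo
surfaces.

We derive all three estimates from one orthogonal projection. In the inequality
$\sum(1-1/n_l)\leq 2$, each summand is the minimal norm of the lattice dual to
$A_{n_l-1}$, and the right hand side bounds the norm of the Chern class of an
equivariant line bundle on a smoothing of the base. No classification of
singular surfaces is needed.
\end{abstract}

\tableofcontents

\section*{INTRODUCTION}

By a theorem of Nash \cite{Nash}, every closed connected differentiable manifold
is a component of the real part of a smooth real projective variety. Far fewer
manifolds occur if the variety is covered by rational curves. Comessatti
\cite{Co14} showed that an orientable component of a smooth geometrically
rational surface has genus at most one, and Koll\'ar \cite{KoII,KoIII} found
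analogues in dimension three by means of the minimal model program.

One of Koll\'ar's results concerns a smooth real projective 3-fold $W$, with
$W(\R)$ orientable, which is fibred by rational curves over a surface $X$. Let
$N$ be a connected component of $W(\R)$. Let $N'$ be what remains of its prime
decomposition \cite{Mil62} once all summands $\PP^3(\R)$ and $S^1\times S^2$
are deleted. Then $N'$ is Seifert fibred or is a connected sum of lens spaces.
We write $n_1,\dots,n_k$ for
\begin{enumerate}
\item the multiplicities of the multiple fibres of any Seifert fibration of
$N'$, in the first case;
\item the orders of the fundamental groups of the lens spaces, in the second
case (so that $n_l\geq 3$).
\end{enumerate}

For arbitrary $X$ these numbers are unrestricted \cite{hm1,hm2}. For
geometrically rational $X$, Koll\'ar proved $k\leq 6$ and proposed three sharper
statements \cite[Remark~1.2]{KoIII}. Catanese and Mangolte established them in
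\cite{CM08,CM09}. The purpose of this note is to give a short proof of their
result.

\begin{teo}[Catanese--Mangolte]\label{teo:multiple}
Let $W$ be a smooth real projective 3-fold with orientable real part, fibred by
rational curves over a geometrically rational surface. For every connected
component $N$ of $W(\R)$,
$$
k\leq 4\qquad\text{and}\qquad\sum_{l=1}^k\Bigl(1-\frac1{n_l}\Bigr)\leq 2 .
$$
For a Seifert fibration of $N'$ over an orientable surface $F$, the sum is at
most $\chi(F)$. In particular $k=0$ if $F=S^1\times S^1$.
\end{teo}

Koll\'ar's theory matches a fibre of multiplicity $n$ with a singular point
$x^2+y^2=z^n$, said to be of type $A^+_{n-1}$, on a birational model of the
base. The substance of Theorem~\ref{teo:multiple} is therefore a statement
about surfaces (see Definition~\ref{def:norm} for the terminology).

\begin{teo}\label{teo:main}
Let $X$ be a geometrically rational real projective surface with Du Val
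singularities, and $M$ a connected component of the topological normalization
$\overline{X(\R)}$. Let $x_1,\dots,x_k$ be distinct singular points lying on
$M$, where $x_l$ is of type $A^+_{n_l-1}$ and is globally separating if
$n_l=2$. Then
$$
\sum_{l=1}^k\Bigl(1-\frac1{n_l}\Bigr)\leq 2 ,
$$
and hence $k\leq4$. If $M$ is orientable, the sum is at most $\chi(M)$.
\end{teo}

This is slightly stronger than \cite[Theorem~0.2]{CM09}, where global
separation is required for all even $n_l$.

The original proof, surveyed in \cite{Ma13}, is the only one we know of. It runs
the minimal model program for singular surfaces and arrives at Du Val Del Pezzo
surfaces of degree 1. Their branch curves are enumerated in \cite{CM08} to get
$k\leq4$. Seven remaining configurations of singular points are then excluded
in \cite{CM09} by computing Betti and Euler numbers.

The proof given here treats all configurations at once. We deform $X$ to a
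smooth surface $Y$, in such a way that the Milnor fibre of each $x_l$ meets both
$M$ and another real component. A complex line bundle to which conjugation lifts
linearly has a sign on each real component. If its sign on $M$ differs from its
sign on all the others, then its Chern class $c$ is nonzero on each of these
Milnor fibres. Projecting $c$ to their homology gives
$$
\sum\Bigl(1-\frac1{n_l}\Bigr)\leq -c^2 .
$$
It remains to find such a bundle with $-c^2\leq2$. This problem no longer
involves the singular points, and it can be solved on a smooth minimal model of
$Y$. There $M$ is the whole real part, and $c=0$ will do, or $M$ is a sphere,
and $c=[M]$ will do, with a single exception. In the exceptional case we take a
root of $E_8$.

Several ingredients have earlier sources. Smoothing the singular points so that
real spheres appear is an idea of \cite{CM08,CM09}, used there for Del Pezzo
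surfaces; the deformation theory goes back to Burns and Wahl \cite{BW}. For
orientable $M$, our argument refines the classical proof of Comessatti's theorem
from $[M]^2=-\chi(M)$ and the Hodge index theorem. Signs of equivariant bundles
are an elementary instance of equivariant cohomology, a standard tool for real
surfaces \cite{DIK}. The exceptional case amounts to finding a suitably placed
tritangent plane of a sextic on a quadric cone. Finashin and Kharlamov \cite{FK}
have classified the positions of all such planes, also using roots modulo 2; we
give a direct argument for the one we need. Finally, the bound $-c^2\leq 2$ is
akin to an inequality for nonorientable surfaces in definite 4-manifolds
\cite[Theorem~10.1]{LRS}, which we do not use.

No result of \cite{CM08,CM09} is assumed. Apart from standard facts, we quote
Comessatti's classification of smooth minimal real surfaces
(Theorem~\ref{teo:comessatti}) and, for the passage to 3-folds, Koll\'ar's
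structure theorem (Theorem~\ref{teo:kollar}), on which the original proof also
relies.

Section~\ref{sec:smooth} constructs the smoothing, and Section~\ref{sec:sign}
proves the inequality for $-c^2$. Section~\ref{sec:minimal} produces the line
bundle and ends with the proof of Theorem~\ref{teo:main}.
Section~\ref{sec:3fold} deduces Theorem~\ref{teo:multiple}.

\section{Smoothings of real Du Val surfaces}\label{sec:smooth}

Complex conjugation is denoted by $\sigma$ throughout. A \emph{Du Val surface}
is a projective surface whose singularities are rational double points. A real
singular point is \emph{of type $A^+_{n-1}$}, $n\geq2$, if it has the equation
$x^2+y^2=z^n$ in suitable real analytic coordinates.

\begin{df}\label{def:norm}
Let $X$ be a real Du Val surface. The \emph{branches} at a real singular point
are the connected components of a small punctured neighbourhood of it in
$X(\R)$. The \emph{topological normalization} $\overline{X(\R)}$ is the closed
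surface obtained by removing the singular points and completing each branch to
a disc. A singular point \emph{lies on} a component $M$ of $\overline{X(\R)}$ if
one of its branches does. A point with two branches is \emph{globally
separating} if they belong to different components.
\end{df}

Thus a point of type $A^+_{n-1}$ has one branch for $n$ odd and two for $n$
even. We first check that the singular points can be deformed independently.

\begin{lem}\label{lem:global}
Let $X$ be a geometrically rational real Du Val surface whose singular points
are all real. Choose a real analytic deformation, with parameter $\eps$, of each
singular germ. For a suitable embedding $X\subset\PP^d$, these deformations are
induced by a flat family of real surfaces $X_\eps\subset\PP^d$ with $X_0=X$. If
$\eps$ is small and $X_\eps$ is smooth, then $X_\eps$ is geometrically rational.
\end{lem}

\begin{proof}
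Let $S\to X$ be the minimal resolution. The space $H^2(X,T_X)$ is dual to
$\operatorname{Hom}(T_X,\omega_X)$, whose elements are sections of
$\Omega^1\otimes\omega$ over the smooth locus. Such a section extends to $S$,
because the line bundle $\omega_X$ pulls back to $\omega_S$, and 1-forms near a
quotient singularity extend to a resolution \cite[Lemma~1.11]{St}. It therefore
vanishes, $S_\C$ being rational. So $H^2(X,T_X)=0$.

Choose a real embedding with $H^1(X,\OO_X(1))=0$. Since $H^2(X,\OO_X)=0$, the
Euler sequence gives $H^1(X,T_{\PP^d}|_X)=0$. The surface $X$ is a local
complete intersection, and its normal bundle $\NN$ fits in an exact sequence
$$
0\to T_X\to T_{\PP^d}|_X\to\NN\to\TT^1_X\to0 ,
$$
with $\TT^1_X$ supported at the singular points. By the two vanishings, the
kernel of $\NN\to\TT^1_X$ has no $H^1$. Hence $H^1(\NN)=0$, and
$H^0(\NN)\to H^0(\TT^1_X)$ is onto. In other words, the Hilbert scheme is smooth
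at $[X]$, and near $[X]$ its real locus maps submersively to the product of the
bases of the real semiuniversal deformations of the singular points. The chosen
deformations define an arc in this product, and we lift it.

The last assertion is Castelnuovo's criterion: $h^1(\OO)$ and
$h^0(\omega^{\otimes2})$ vanish for $X$ and are upper semicontinuous.
\end{proof}

\begin{prop}\label{prop:smoothing}
Let $X$, $M$ and $x_1,\dots,x_k$ be as in Theorem~\ref{teo:main}. There exist a
smooth geometrically rational real surface $Y\subset\PP^d$, a component of
$Y(\R)$ homeomorphic to $M$ and again denoted by $M$, and disjoint
$\sigma$-invariant compact connected 4-manifolds with boundary
$V_1,\dots,V_k\subset Y(\C)$, such that:
\begin{itemize}
\item[(i)] $V_l$ is simply connected, and $H_2(V_l,\Z)$ is the negative definite
root lattice $A_{n_l-1}$;
\item[(ii)] $V_l$ is disjoint from some hyperplane;
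\item[(iii)] $V_l$ meets both $M$ and another component of $Y(\R)$.
\end{itemize}
\end{prop}

\begin{proof}
Resolve the nonreal singular points; this does not change $X(\R)$. At $x_l$,
with $n=n_l$, choose the smoothing
$$
x^2+y^2=(z-\eps)(z-2\eps)\cdots(z-n\eps),\qquad\eps>0 .
$$
Its real part is a surface of revolution. It consists of one open disc for each
branch at $x_l$, together with $\lfloor(n-1)/2\rfloor$ spheres.

By the list of real normal forms \cite[9.3]{KoIII}, any other singular point has
an equation $x^2=g(y,z)$, where $g$ is weighted homogeneous with an isolated
critical point. We may assume that $g$ takes negative values. Indeed, the only
form for which this fails is $x^2=y^2+z^{2m}$, and there we exchange $x$ and
$y$. Then $\{g>0\}\subset\R^2$ is a finite, possibly empty, union of sectors
whose closures meet only at the origin, one for each branch. Choose the
smoothing
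$$
x^2=g(y,z)-\eps,\qquad \eps>0 .
$$
In a sector, $g$ increases from $0$ to $\infty$ along each orbit of the weighted
scaling. So the part of the sector where $g\geq\eps$ is homeomorphic to a closed
half-plane, and the real points above it form its double. We get one open disc
for each branch, and nothing else.

Let $Y=X_\eps$ be given by Lemma~\ref{lem:global}, for small $\eps>0$. Outside
small invariant Milnor balls around the singular points the family is
differentiably trivial. Inside them it is described by the affine models above,
since these are weighted homogeneous in $(x,y,z,\eps)$. Consequently $Y(\R)$ is
the disjoint union of $\overline{X(\R)}$ and the new spheres.

Let $V_l$ be the part of $Y(\C)$ in the ball around $x_l$. It is the Milnor
fibre of an $A_{n_l-1}$ singularity, which gives (i). It is close to the point
$x_l\in\PP^d$, which gives (ii). It meets $M$ in a disc. If $n_l\geq3$ it also
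contains one of the new spheres. If $n_l=2$ it contains a second disc, which is
not on $M$ because $x_l$ is globally separating. This proves (iii).
\end{proof}

\section{The sign of an equivariant line bundle}\label{sec:sign}

In this section $Y$ is a smooth geometrically rational real projective surface.
We identify $H_2(Y(\C),\Z)$ with $H^2(Y(\C),\Z)$ by Poincar\'e duality.

\begin{df}
An \emph{equivariant line bundle} is a topological complex line bundle $L$ on
$Y(\C)$ with an involution $\tilde\sigma$ which covers $\sigma$ and is
$\C$-\emph{linear} on the fibres. Over a component of $Y(\R)$, $\tilde\sigma$ is
multiplication by a constant $\pm1$, the \emph{sign} of $L$ on that component.
We say that $L$ \emph{isolates} a component $M$ if its sign on every other
component is opposite to its sign on $M$.
\end{df}

Equivariant line bundles can be tensored, dualized and pulled back by real
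morphisms, and signs are multiplicative. The class $c=c_1(L)$ satisfies
$\sigma^*c=c$, whereas the class $h$ of a real divisor satisfies $\sigma^*h=-h$.
As $\sigma$ preserves the orientation of $Y(\C)$, it follows that
\begin{equation}\label{eq:orth}
c\cdot h=0 .
\end{equation}

\begin{lem}\label{lem:constant}
Let $V\subset Y(\C)$ be a $\sigma$-invariant compact submanifold, possibly with
boundary, which is connected and simply connected. If $c_1(L)$ vanishes on
$H_2(V,\Z)$, then $L$ has the same sign at all real points of $V$.
\end{lem}

\begin{proof}
Since $H^2(V,\Z)=\operatorname{Hom}(H_2(V,\Z),\Z)$, the bundle $L|_V$ has a
nowhere vanishing section $e$. Since $V$ is simply connected, we can write
$\tilde\sigma e(p)=\exp(\psi(p))\,e(\sigma p)$ with $\psi\colon V\to\C$
continuous. As $\tilde\sigma$ is an involution, $\psi+\psi\circ\sigma$ takes
values in $2\pi i\Z$, so it is constant. At a real point it equals $2\psi$.
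Thus $\psi$ has the same value at all real points.
\end{proof}

\begin{prop}\label{prop:bessel}
In the situation of Proposition~\ref{prop:smoothing}, let $L$ isolate $M$. Then
$$
\sum_{l=1}^k\Bigl(1-\frac1{n_l}\Bigr)\leq-c_1(L)^2 .
$$
\end{prop}

\begin{proof}
Let $h$ be the hyperplane class. Since $Y_\C$ is rational, the intersection form
is negative definite on $h^\perp\subset H^2(Y(\C),\R)$. This space contains
$c=c_1(L)$ by \eqref{eq:orth}. By (i) and (ii) it also contains the lattices
$R_l=H_2(V_l,\Z)$, which are mutually orthogonal because the $V_l$ are disjoint.
If $v_l$ is the orthogonal projection of $c$ to $R_l\otimes\R$, we get
$$
-c^2\geq\sum_l(-v_l^2).
$$
By (iii) and Lemma~\ref{lem:constant}, no $v_l$ is zero.

Fix $l$ and put $n=n_l$. Identify $R_l$ with $\{a\in\Z^n:\sum a_i=0\}$, endowed
with minus the standard form, and write $v_l=(a_1,\dots,a_n)\in\R^n$. The
differences $a_i-a_j$ are integers, since $c$ is integral on $R_l$. The $a_i$
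are not all equal, so $a_i\neq a_j$ for at least $n-1$ pairs $i<j$. Using
$\sum a_i=0$, we find
\[
-v_l^2=\sum_i a_i^2=\frac1n\sum_{i<j}(a_i-a_j)^2\geq\frac{n-1}n .\qedhere
\]
\end{proof}

We shall use two constructions of equivariant line bundles.

\begin{lem}\label{lem:thom}
An orientable component $M$ of $Y(\R)$ is isolated by an equivariant line bundle
$L$ with $-c_1(L)^2=\chi(M)$.
\end{lem}

\begin{proof}
Orient $M$. Its normal bundle $\nu$ in $Y(\C)$ is then an oriented plane bundle,
hence a complex line bundle. Identify a tubular neighbourhood of $M$ with $\nu$,
so that $\sigma$ becomes $v\mapsto-v$. On the pull-back of $\nu$ to this
neighbourhood put $\tilde\sigma(v,a)=(-v,-a)$. The section $v\mapsto(v,v)$ is
invariant and vanishes exactly along $M$. Use it to glue this bundle to the
trivial bundle, with trivial action, on $Y(\C)\setminus M$.

The resulting bundle has sign $-1$ on $M$ and $+1$ on the other components, and
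its Chern class is $[M]$. Multiplication by $i$ gives an orientation reversing
isomorphism $TM\to\nu$, so $[M]^2=-\chi(M)$.
\end{proof}

\begin{lem}\label{lem:divisor}
Let $D$ be a divisor on $Y_\C$, and $\varphi$ a real rational function with
$\operatorname{div}\varphi=D+\overline D$. Then $\OO(D)$ has an equivariant
structure whose sign, at each real point outside the support of $D$, is the sign
of $\varphi$.
\end{lem}

\begin{proof}
Let $e$ be a meromorphic section of $\OO(D)$ with divisor $D$, and choose a
hermitian metric. Away from $D$ and $\overline D$ define
$$
\tilde\sigma\Bigl(\frac{e(p)}{|e(p)|}\Bigr)
=\frac{\varphi(p)}{|\varphi(p)|}\cdot\frac{e(\sigma p)}{|e(\sigma p)|}.
$$
This is an involution because $\varphi(\sigma p)=\overline{\varphi(p)}$, and it
has the stated sign. To extend it across a point $p_0$, write $e=g_0e_0$ near
$p_0$ and $e=g_1e_1$ near $\sigma p_0$, with holomorphic frames $e_0,e_1$. In
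the frames $e_0/|e_0|$ and $e_1/|e_1|$, the map $\tilde\sigma$ is multiplication
by $u/|u|$, where $u=\varphi/(g_0\cdot\overline{g_1\circ\sigma})$. The
denominator is a local equation of $D+\overline D$, so $u$ is a holomorphic unit.
\end{proof}

\section{Smooth geometrically rational surfaces}\label{sec:minimal}

In view of Proposition~\ref{prop:bessel}, what remains to be proved is the
following.

\begin{teo}\label{teo:bundle}
Let $Y$ be a smooth geometrically rational real projective surface. Every
component $M$ of $Y(\R)$ is isolated by an equivariant line bundle $L$ with
$-c_1(L)^2\leq2$.
\end{teo}

\subsection{Reducing to one case}

We recall Comessatti's classification \cite{Co14}; modern proofs are in
\cite[Chapter~VI]{Si89} and \cite[Theorems~1.9 and~2.2]{KoS}.

\begin{teo}[Comessatti]\label{teo:comessatti}
A smooth geometrically rational real projective surface with real points is
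obtained, by successively blowing up real points and pairs of conjugate points,
from a smooth surface $Y_0$ of one of the following kinds:
\begin{itemize}
\item $Y_0(\R)$ is connected;
\item $Y_0(\R)$ is a disjoint union of spheres;
\item $Y_0$ is a Del Pezzo surface of degree 1 and real Picard number 1, and
$Y_0(\R)$ consists of a projective plane and four spheres.
\end{itemize}
\end{teo}

A blow-up induces a bijection on real components, and pulling back preserves
signs and $c_1^2$. So it suffices to prove Theorem~\ref{teo:bundle} for $Y=Y_0$.
If $Y(\R)$ is connected, take the trivial bundle. If $M$ is a sphere, use
Lemma~\ref{lem:thom}. Only the projective plane in the third case is left.

\subsection{The minimal Del Pezzo surface of degree 1}

Let $Y$ be of the third kind, with canonical class $K$, and write
$$
Y(\R)=M\sqcup S_1\sqcup S_2\sqcup S_3\sqcup S_4,\qquad M\cong\PP^2(\R).
$$
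We use the following standard facts on Del Pezzo surfaces of degree 1
\cite[Chapter~8]{Do}. The lattice $\Lambda=K^\perp\subset H^2(Y(\C),\Z)$ is the
negative definite lattice $E_8$. For each root $r\in\Lambda$ (that is,
$r^2=-2$), the class $r-K$ is represented by a unique $(-1)$-curve $E_r$. The
members of the pencil $|-K|$ are irreducible, and any two of them meet only at
the base point $o$, transversally. If $s,t$ is a basis of $H^0(-K)$, then
$H^0(-2K)$ has a basis $s^2,st,t^2,y$ with $y(o)\neq0$.

The point $o$ is real. We take $s,t,y$ real, with $y(o)>0$ in a real local
trivialization of $-K$. Two smooth real members of $|-K|$ give two circles in
$Y(\R)$ which cross exactly once, at $o$. This cannot happen on a sphere, so
$o\in M$.

Let $r$ be a root. The real divisor $E_r+\overline{E_r}$ has anticanonical
degree 2 and the real Picard number is 1, so this divisor belongs to $|-2K|$. It
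is not a sum of two members of $|-K|$. Its equation is therefore
$$
y-\tau_r(s,t)=0
$$
for some real quadratic form $\tau_r$. Apply Lemma~\ref{lem:divisor} to
$$
D=E_r-\{s=0\},\qquad\varphi_r=\frac{y-\tau_r(s,t)}{s^2}.
$$
We obtain an equivariant line bundle with Chern class $r$ and with the signs of
$\varphi_r$. Looking near $o$, we see that its sign on $M$ is $+1$.

For any equivariant line bundle $L$, consider its four signs on $S_1,\dots,S_4$,
each divided by its sign on $M$. By Lemma~\ref{lem:constant}, applied to
$V=Y(\C)$ and to the quotient of two bundles, they depend only on $c_1(L)$. The
classes $c_1(L)$ form a subgroup of $\Lambda$ by \eqref{eq:orth}, and this
subgroup is all of $\Lambda$ because it contains the roots. We have thus defined
a homomorphism
$$
\sgn\colon\Lambda/2\Lambda\longrightarrow\{\pm1\}^4 .
$$
It is onto, by Lemma~\ref{lem:thom} applied to the four spheres. We must show
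that some root has image $(-,-,-,-)$.

\begin{lem}\label{lem:atmost}
At most one element of $\{\pm1\}^4$ is not the image of a root.
\end{lem}

\begin{proof}
On $\Lambda/2\Lambda\cong\F_2^8$ consider the quadratic form
$q(v)=v^2/2\bmod2$. Its polar form is the intersection form modulo 2, which is
nondegenerate. The classes with $q=1$ are exactly the classes of
roots.\footnote{Here is the usual count. If $v\equiv w$ modulo $2\Lambda$ and
$v\neq\pm w$, then $-(v\pm w)^2\geq8$. So the 240 roots give 120 classes. Among
the 2160 vectors of square $-4$, congruent ones are proportional or orthogonal,
so these give at least $2160/16=135$ nonzero classes, all with $q=0$. This
accounts for all 255 nonzero classes.}

Let $U$ be the kernel of $\sgn$; it has dimension 4. Suppose that the coset
$a+U$ contains no class of a root. Then $q$ vanishes on it, so
$$
q(u)=a\cdot u\qquad\text{for all }u\in U .
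$$
In particular $q$ is additive on $U$. This means that $U\subset U^\perp$, and so
$U=U^\perp$ by dimension. The displayed formula therefore determines $a$ modulo
$U$.
\end{proof}

\begin{lem}\label{lem:alternate}
For a suitable numbering of the spheres, $(+,-,+,-)$ and $(-,+,-,+)$ are not
both images of roots.
\end{lem}

\begin{proof}
Choose points $P_i\in S_i$, outside $\{s=0\}$ and the curves $E_r$, at which
$t/s$ takes distinct values $\xi_i$. Number the spheres so that
$\xi_1<\xi_2<\xi_3<\xi_4$. If roots $r$ and $r'$ had the two given images, then
$$
\varphi_r-\varphi_{r'}=(\tau_{r'}-\tau_r)(1,t/s)
$$
would have the signs $+,-,+,-$ at $P_1,\dots,P_4$. But a polynomial of degree at
most 2 cannot change sign three times.
\end{proof}

By the two lemmas, the only element missed by the roots is an alternating one.
So some root has image $(-,-,-,-)$. The corresponding bundle isolates $M$ and
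has $c_1^2=-2$. This proves Theorem~\ref{teo:bundle}.\qed

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Take $Y$ as in Proposition~\ref{prop:smoothing}.
Proposition~\ref{prop:bessel} gives the bound $2$ when applied to the bundle of
Theorem~\ref{teo:bundle}. For orientable $M$, it gives the bound $\chi(M)$ when
applied to the bundle of Lemma~\ref{lem:thom}. Each summand is at least $1/2$,
so $k\leq4$.
\end{proof}

\begin{rem}
The bounds are attained by the quotient of $\PP^1\times\PP^1$ by
$(u,v)\mapsto(-u,-v)$. Its real part consists of two spheres meeting at four
nodes.
\end{rem}

\section{Real 3-folds fibred by rational curves}\label{sec:3fold}

As in \cite{CM08,CM09}, the link between 3-folds and singular surfaces is
provided by Koll\'ar. The next statement collects the outcome of his real
minimal model program \cite[Theorem~1.2]{KoII} and his description of the
resulting fibrations \cite[1.9, 3.7, 6.8 and~8.1]{KoIII}. It holds over any base
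surface, and it places no bound on $r$ or on the $m_j$.

\begin{teo}[Koll\'ar]\label{teo:kollar}
Let $W\to X$ be a smooth real projective 3-fold fibred by rational curves, with
$W(\R)$ orientable, and let $N$ be a component of $W(\R)$. There exist a
birationally equivalent real fibration $f\colon W^*\to X^*$ over a Du Val
surface, a component $M$ of $\overline{X^*(\R)}$, distinct points
$x_1,\dots,x_r$ lying on $M$, and integers $m_1,\dots,m_r\geq2$, with the
following properties.

Over a neighbourhood of $x_j$, the map $f$ is real analytically equivalent to
$$
(C\times\bbA^2)/\Z_{m_j}\longrightarrow\bbA^2/\Z_{m_j},\qquad
C=\{x^2+y^2=z^2\}\subset\PP^2,
$$
where a generator acts by rotations of order $m_j$ on $(x,y)$ and on $\bbA^2$.
In particular $x_j$ is of type $A^+_{m_j-1}$.

Up to connected summands $\PP^3(\R)$ and $S^1\times S^2$, the manifold $N$ is
either
\begin{itemize}
\item[(a)] a connected sum of lens spaces with fundamental groups of orders
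$m_1,\dots,m_r$; or
\item[(b)] a manifold $N^*$ which is Seifert fibred over $M$, with multiple
fibres of multiplicities $m_1,\dots,m_r$; in this case $f$ has real points in
its fibre over every point of $M$.
\end{itemize}
\end{teo}

We also need two facts on closed orientable Seifert manifolds
\cite[Section~3]{Scott}. Such a manifold is prime unless it is
$\PP^3(\R)\#\PP^3(\R)$. If its base orbifold has negative Euler characteristic,
then it is aspherical and its Seifert fibration is unique up to isomorphism.

\begin{proof}[Proof of Theorem~\ref{teo:multiple}]
Apply Theorem~\ref{teo:kollar}. The surface $X^*$ is geometrically rational.
It suffices to bound $\sum(1-1/n_l)$, since $k\leq4$ follows.

Suppose first that the $n_l$ come from a decomposition of $N'$ into lens spaces.
In case (a), by uniqueness of the prime decomposition, they are those $m_j$ which
are at least 3, and Theorem~\ref{teo:main} applies to the corresponding points
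$x_j$. In case (b) we have $k\leq1$, and there is nothing to prove.

Suppose next that the $n_l$ come from a Seifert fibration $N'\to F$. If
$\sum(1-1/n_l)\leq\chi(F)$, all the assertions hold. Otherwise the base orbifold
has negative Euler characteristic, so $N'$ is prime and aspherical. Uniqueness
of the prime decomposition then forces case (b), with $N^*\cong N'$. By
uniqueness of the Seifert fibration, $F\cong M$ and the $n_l$ are the $m_j$.

Theorem~\ref{teo:main} now gives both bounds, once we check that a point $x_j$
with $m_j=2$ is globally separating. The two branches of $\bbA^2/\Z_2$ are the
images of $\R^2\setminus\{0\}$ and of $i\R^2\setminus\{0\}$. A real point of
$W^*$ over the second branch would give a point of $C$ with
$(\bar x:\bar y:\bar z)=(-x:-y:z)$. Such a point has the form $(ia:ib:c)$ with
$a,b,c$ real, and then $a^2+b^2+c^2=0$, which is impossible. By (b), the second
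branch is not on $M$, as required.
\end{proof}

\end{document}
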